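\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\it Proof}\,:]}{\hfill{\bf Q.E.D.}\endtrivlist}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\length}{\operatorname{length}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Mod}{\operatorname{mod}}

\begin{document}

\title{Every open Riemann surface of finite genus without point ends is a complete bounded minimal surface in $\R^3$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Calabi conjectured that no complete minimal surface in $\R^3$ is bounded. Jorge and Xavier \cite{JX} found a nonflat one between two planes, and Nadirashvili \cite{N} disproved the conjecture with a disc. Mart\'{\i}n and Morales \cite{MM} then produced an annulus, whose period they closed by means of a symmetry. Ferrer, Mart\'{\i}n and Meeks \cite{FMM} realized every open orientable topological type.

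The {\em conformal Calabi--Yau problem} asks which open Riemann surfaces occur. Alarc\'on and Forstneri\v c showed that all bordered ones do \cite{AF1} (see also \cite{ADFL}). Later they treated all surfaces of finite genus with countably many ends, none of which is a point \cite[Corollary 1.2]{AF2}. Their proof deals with the ends one after another, so it depends on countability. Forstneri\v c \cite{F} obtained examples whose ends form a Cantor set. As he points out, that set is built together with the immersion and cannot be chosen beforehand.

Here we remove the restriction on the number of ends. Fix a closed disc $K_0$ in a connected open Riemann surface $M$. An end is a {\bf point end} if the family of Jordan curves separating it from $K_0$ has infinite modulus. These are the weak boundary components of classical function theory \cite{SO}. A point end appears as a single point whenever $M$ is embedded conformally in a compact surface. Our main result is the following:

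\begin{theorem} \label{th:1}
Let $M$ be an open Riemann surface of finite genus without point ends. Then there is a conformal minimal immersion $X:M\to\R^3$ satisfying:
\begin{enumerate}
\item $X$ is complete and $X(M)$ is bounded;
\item $X$ is the real part of a complete bounded holomorphic null curve $M\to\C^3$.
\end{enumerate}
\end{theorem}

The first two coordinates of the null curve form a complete bounded holomorphic immersion of $M$ in $\C^2$. The theorem applies to every proper subdomain of a compact Riemann surface whose complement has no one-point component. It also applies to Cantor sets given in advance:

\begin{corollary} \label{cor}
Let $\mathcal C$ be obtained from $[0,1]$ by deleting, at step $n$, the middle fraction $g_n\in(0,1)$ of every interval. If $\sum n g_n<\infty$, then the complement of $\mathcal C\times\mathcal C$ in the Riemann sphere satisfies the conclusion of Theorem \ref{th:1}.
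\end{corollary}

An example is the square of the Smith--Volterra set.

Some hypothesis on point ends is needed, since bounded harmonic functions extend across punctures. Ros asked what happens when other ends accumulate at a point end (see \cite[Section 1]{AF2}). A positive answer is given in \cite[Theorem 1.5]{AF2} when the other ends form a labyrinth that puts the point at infinite distance, and the case of finite distance is left open there. Our method needs no labyrinth. For a compact set $E$, let $\delta(p,r)$ be the supremum of the diameters of the connected subsets of $E$ lying within distance $r$ of $p$.

\begin{theorem} \label{th:2}
Let $M=R\setminus E$, with $E\neq\emptyset$, be a domain in a compact Riemann surface $R$ of the same genus. Assume that every point end $p$ of $M$ satisfies
$$\limsup_{r\to0}\frac{\delta(p,r)}{r}>0,$$
and that all but countably many of them satisfy this with $\liminf$ in place of $\limsup$. Then the conclusion of Theorem \ref{th:1} holds.
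\end{theorem}

Every Riemann surface of finite genus embeds in a compact one of the same genus \cite{Bo}, so Theorem \ref{th:2} contains Theorem \ref{th:1}. We do not claim that its hypothesis is necessary. The two theorems and the corollary are proved in Section \ref{sec:theorem}.

The proofs rest on one lemma, established in Section \ref{se:lemma}, which lengthens the paths to uncountably many ends at once. We re-embed $M$ so that many small holes open along its boundary, and we place a pole of the Weierstrass data in each hole. This gives an arbitrarily large system of coupled period equations. It must be solved with every pole of a prescribed size, and no symmetry is available. We solve it by a topological argument based on the cohomology of Stein manifolds (Proposition \ref{key}).

Three ideas are borrowed. Boundedness comes from Pythagoras' theorem, as in \cite{N}. Deforming a null curve in a fixed null direction through its spinor is an idea of \cite{AF1}. Cancelling the first Laurent coefficients at each pole, so that the poles can be summed, goes back to Vitushkin \cite{V}.

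\section{Background and notation}

This section collects the notation and three auxiliary facts.

For $a,a'\in\C^2$ we put
$$B(a,a')=\big(a_1a'_1-a_2a'_2,\; i(a_1a'_1+a_2a'_2),\; a_1a'_2+a_2a'_1\big).$$
The vector $B(a,a)$ is null and has norm $\sqrt2\,|a|^2$. Let $z$ be a holomorphic function without critical points, and let $\psi$ be a holomorphic map to $\C^2\setminus\{0\}$ such that $B(\psi,\psi)\,dz$ is exact. A primitive $Z$ of this form is an immersed null curve with {\bf spinor} $\psi$. Then $\re Z$ is a conformal minimal immersion, and its metric is half that of $Z$. We call $\psi$ {\bf nonflat} if its two components are linearly independent. The length of $Z\circ\gamma$ is written $\length(\gamma,Z)$.

Throughout, $M$ is as in Theorem \ref{th:2} and $x_0\in M$ is fixed. By an {\bf embedding} we mean a conformal embedding $\iota$ of $M$ in a compact surface of the same genus, endowed with a smooth conformal metric. Open metric discs are denoted by $D(p,r)$. The ends of $M$ correspond to the components of the complement of $\iota(M)$, and a Jordan curve separating $M$ also separates the compact surface. We write $\iota(e)$ for the cluster set of $\iota$ at an end $e$.

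The modulus of a family of curves is the least area of a conformal Borel metric in which all of them have length at least $1$. It is conformally invariant and countably subadditive. We write $\Mod(e)$ for the modulus of the Jordan curves separating $e$ from $K_0$. If $\iota(e)$ is not a point, the lengths of these curves are bounded below, so $\Mod(e)<\infty$.

For $q\notin\iota(M)$, let $m(q,r)$ be the modulus of the Jordan curves in $\iota(M)\cap D(q,r)$ which surround $q$. A nonempty set $\mathcal S$ of ends is {\bf $b$-thick} if the following holds for every embedding $\iota$. There are arbitrarily small $r>0$ such that each point of $\bigcup_{e\in\mathcal S}\iota(e)$ lies within $2r$ of a point $q\notin\iota(M)$ with $m(q,r)\le b$.

A bound on $m(q,r)$ allows us to open a hole at $q$. This is a classical property of circular slit maps (compare \cite{SO}).

\begin{proposition} \label{open}
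Given $b>0$ and $\kappa\in(0,1)$, there is $a\in(0,1)$ with the following property. Let $W$ be a domain in a Riemann surface. Let $D=\{|\zeta|<r\}$ be a coordinate disc with centre outside $W$, and with $W\not\subset\overline D$. Assume that the Jordan curves in $W\cap D$ which surround the centre have modulus at most $b$. Then there is a smooth injective immersion
$$\Phi:W\cap D\to\{ar\le|\zeta|<r\}$$
which is the identity near $\partial D$, has complex dilatation bounded by $\kappa$, and has Jacobian at most $2$ wherever it is not holomorphic.
\end{proposition}
\begin{proof}
Rescale so that $r=T$, a large number depending on $\kappa$. Let $U$ be the complement in the Riemann sphere of $\{|\zeta|\le1\}\setminus W$. It is connected, because $W$ is. Exhaust it by smoothly bounded domains $U_i\ni\infty$. Let $\varphi_i=\zeta+O(1)$ map $U_i$ conformally onto $\{|w|>a_i\}$ minus finitely many concentric circular arcs. We take the circle $|w|=a_i$ to correspond to the complementary component containing $0$.

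By Koebe's theorem, $|\varphi_i|>1$ for $|\zeta|\ge3$. So all but finitely many of the circles $|w|=s$, $a_i<s<1$, come from Jordan curves in $U\cap\{|\zeta|<3\}$ around $0$. Those contained in $\{|\zeta|<1\}$ have modulus at most $b$. The others have length at least $2$, and hence modulus at most $9\pi/4$. Thus $\log(1/a_i)\le2\pi(b+9\pi/4)$.

A subsequence converges to a univalent map $\varphi$ on $U$, with $|\varphi|$ bounded below in terms of $b$. The area theorem gives $|\varphi-\zeta|\le3$ for $|\zeta|\ge2$, and so $|\varphi-\zeta|\le7$ everywhere. Take a smooth cut-off $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$, and put $\Phi=\zeta+\chi(|\zeta|/T)(\varphi-\zeta)$. For $|\zeta|\ge T/4$ its differential is within $O(1/T)$ of the identity. Two points with the same image are at most $14$ apart, so $\Phi$ is injective for large $T$. The other properties are clear.
\end{proof}

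We shall see in Section \ref{sec:theorem} that thick sets exist, so Proposition \ref{open} can be applied to $M$ in some disc. Transport the complex structure of $M$ by $\Phi$, and keep the old one outside the image. By the measurable Riemann mapping theorem, we obtain an embedding of $M$ whose image is not dense. Call its target $R_0$, and fix the following data.
\begin{itemize}
\item Three compact domains $\Omega_0\Subset\Omega_1\Subset\Omega_2$, which are complements of discs around a point $p_\infty\in R_0$. The closure of the image of $M$ lies in the interior of $\Omega_0$.
\item A holomorphic function $z$ without critical points on $R_0\setminus\{p_\infty\}$, which exists by \cite{GN}, and a conformal metric on $R_0$ equal to $|dz|$ near $\Omega_2$.
\item A Cauchy kernel $\mathcal K(x,y)$ on $(R_0\setminus\{p_\infty\})^2$, as in \cite{BS}. It is holomorphic off the diagonal, and $\mathcal K(x,y)-(z(x)-z(y))^{-1}$ is holomorphic near the diagonal.
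\end{itemize}
We set $\mathcal K_i=\partial_y^{i-1}\mathcal K/(i-1)!$. The only pole of $\mathcal K_i(\cdot,y)$ has principal part $(z-z(y))^{-i}$, and $|\mathcal K_i(x,y)|\le C_i\dist(x,y)^{-i}$ on $\Omega_2\times\Omega_2$.

A {\bf model} is a triple $(\iota,\Omega,Z)$ such that:
\begin{itemize}
\item $\Omega\subset\Omega_0$ is the complement in $R_0$ of finitely many smooth open discs with disjoint closures,
\item $\iota:M\to R_0$ is an embedding, and $N=\overline{\iota(M)}$ lies in the interior of $\Omega$,
\item $Z$ is an immersed null curve near $\Omega$, given by a nonflat spinor $\psi$.
\end{itemize}
The embedding above, with $\Omega=\Omega_0$ and $\psi=(1,z)$, gives a model.

The next statement is a form of the usual period dominating sprays (see \cite[Chapter 3]{AFL}).

\begin{proposition} \label{spray}
Let $\Omega$ be as above, and let $\psi$ be a nonflat holomorphic map from a neighbourhood of $\Omega$ to $\C^2$, possibly with zeros.
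\begin{enumerate}
\item Every homomorphism $H_1(\Omega)\to\C^3$ is the period map of $B(\psi,\xi)\,dz$ for some $\xi$ holomorphic near $\Omega$. We may require $\xi$ to vanish on a given finite set.
\item If $B(\psi,\psi)\,dz$ is exact, then $\psi$ is a uniform limit on $\Omega$ of maps with the same properties and without zeros.
\end{enumerate}
\end{proposition}
\begin{proof}
Retract $\Omega$ onto a bouquet of smooth loops $\gamma_l$ which misses the finite set. By the Bishop--Mergelyan theorem \cite{Bi}, every continuous map on the bouquet is a uniform limit of maps holomorphic near $\Omega$. Dividing first by a function that vanishes only on the finite set, we can make the approximations vanish there.

Suppose that $\sum_l v_l\cdot\int_{\gamma_l}B(\psi,\xi)\,dz=0$ for all such $\xi$. Then $\psi(x)$ is in the kernel of the bilinear form $v_l\cdot B$ for every $x\in\gamma_l$. These vectors span $\C^2$, so $v_l\cdot B=0$ and $v_l=0$. This proves Assertion 1.

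For Assertion 2, take finitely many $\xi_l$ which vanish at the zeros of $\psi$ in $\Omega$ and whose period maps form a basis. The implicit function theorem gives holomorphic functions $s_l(v)$, for small $v\in\C^2$, with $s_l(0)=0$, such that $\psi_v=\psi+v+\sum s_l(v)\xi_l$ defines an exact form. Near a point $(x,0)$ with $\psi(x)=0$, the set $\{(x,v):\psi_v(x)=0\}$ is a complex curve. Its projection to $\C^2$ has measure zero. Hence $\psi_v$ has no zeros in $\Omega$ for almost every small $v$.
\end{proof}

Given a model and a set of ends $\mathcal S$, let $S$ be the closure of $\bigcup_{e\in\mathcal S}\iota(e)$. Let $w\ge0$ be continuous on $R_0$. The model has {\bf depth greater than $w$ along $\mathcal S$} if
$$\length(\gamma,Z)>w(\gamma(1))$$
for every path $\gamma:[0,1]\to N$ from $\iota(x_0)$ to $S$. Depth is detected by a bounded number of chords (compare \cite[Lemma 2.3]{AF2}):

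\begin{proposition} \label{chords}
If the depth is greater than $w$, there are $s>0$ and an integer $J$ with the following property. Let $\gamma:[0,1]\to R_0$ stay within $s$ of $N$, start within $s$ of $\iota(x_0)$ and end within $s$ of $S$. Then there are $\tau_0\le\dots\le\tau_J$ such that
$$\sum_{i=1}^J|Z(\gamma(\tau_i))-Z(\gamma(\tau_{i-1}))|>w(\gamma(1))+s.$$
\end{proposition}
\begin{proof}
By Ascoli's theorem and the lower semicontinuity of length, there is $s>0$ such that every path satisfying the hypotheses with $2s$ in place of $s$ has $Z$-length greater than $w(\gamma(1))+3s$. Put $L=\max w+3s$. Choose $\ell>0$ so that any two points within $s$ of $N$, at $Z$-distance at most $\ell$, are joined by a minimizing geodesic within $2s$ of $N$ whose chord is at least $1-s/L$ times its length.

Mark on $\gamma$ the initial point, each successive first point at $Z$-distance $\ell$ from the previous mark, and the final point. The broken geodesic through the marks has length greater than $w(\gamma(1))+3s$. This remains true if we keep at most its first $J=\lceil L/\ell\rceil+1$ sides. Passing to chords gives the claim.
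\end{proof}

\section{The proof of the theorems} \label{sec:theorem}

The construction is driven by the following lemma.

\begin{lemma} \label{lemma}
For every $b>0$ there are constants $c_*,C_*>0$ with the following property. Let $\mathcal S$ be $b$-thick, and let $(\iota,\Omega,Z)$ be a model of depth greater than $w$ along $\mathcal S$. Let $\sigma\in\C^2$ be a unit vector, $\varepsilon$ a positive continuous function on $R_0$, and $\eta>0$. Then there is a model $(\iota',\Omega',Z')$, with $N'=\overline{\iota'(M)}$, such that:
\begin{enumerate}
\item $\Omega'\subset\Omega$, and $\dist(\iota',\iota)<\eta$ on $M$,
\item $|Z'-Z|<C_*\varepsilon$ on $N'$,
\item on $N'$, the distance from $Z'-Z$ to the line $\C\,B(\sigma,\sigma)$ is less than $\eta$,
\item the new model has depth greater than $w+c_*\varepsilon$ along $\mathcal S$.
\end{enumerate}
\end{lemma}

It is essential that $c_*$ and $C_*$ do not depend on the model. We postpone the proof to Section \ref{se:lemma}.

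\medskip
\noindent{\bf The ends of $M$ form a countable union of thick sets.} We use three kinds of sets.

\begin{description}
\item[{\bf (a)}] For an integer $b$, the set $\{e:\Mod(e)\le b\}$ is $b$-thick if it is nonempty. Indeed, let $q\in\iota(e)$ and let $r$ be small. A Jordan curve in $\iota(M)\cap D(q,r)$ around $q$ separates $e$ from $K_0$, so $m(q,r)\le b$.
\end{description}

These sets cover all ends other than point ends. For a point end $e=\{p\}$ we use an estimate in the original surface $R$. Consider the Jordan curves which meet $\overline{D(p,\rho)}$ and separate $K_0$ from a continuum of diameter at least $\theta\rho$. For small $\rho$, each of them has length at least a constant times $\rho$ in $D(p,2\rho)$. So their modulus is bounded in terms of $\theta$.

\begin{description}
\item[{\bf (b)}] Each point end $e=\{p\}$ forms a thick set by itself. By hypothesis there are $\rho_i\to0$ and continua in $E\cap\overline{D(p,\rho_i)}$ of diameter at least $\theta\rho_i$, for some $\theta>0$. They belong to ends $e_i\ne e$ converging to $e$. By the estimate, the curves separating $e_i$ from both $e$ and $K_0$ have modulus at most some $b$ independent of $i$.

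In any embedding, $\iota(e)$ is a point $p'$ and $\iota(e_i)\to p'$. Take $q\in\iota(e_i)$ and $r=\dist(q,p')$. No curve in $D(q,r)$ surrounds $p'$, so $m(q,r)\le b$.

\item[{\bf (c)}] For a small rational $\theta>0$, the set of point ends with $\delta(p,\rho)>\theta\rho$ for all $\rho\le\theta$ is thick if it is nonempty. For $e$ in this set, choose $e_i$ as in {\bf (b)} with $\rho_i=2^{-i}\theta$, $i\ge0$. A single constant $b=b(\theta)$ bounds $\Mod(e_0)$ and the moduli in {\bf (b)}. By the same estimate, we may assume that it also bounds the modulus of the curves separating $e$ and $e_i$ from $e_{i-1}$ and $K_0$.

Given an embedding and a small $r$, let $i$ be the first index for which $\iota(e_i)$ has a point $q$ in $D(p',2r)$. If $i=0$, then $m(q,r)\le b$. Otherwise, consider a curve in $D(q,r)$ around $q$. If it does not surround $p'$, it separates $e_i$ from $e$ and $K_0$. If it does, it lies in $D(p',2r)$, and so it separates $e$ and $e_i$ from $e_{i-1}$ and $K_0$. Thus $m(q,r)\le2b$.
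\end{description}

The sets in {\bf (a)} and {\bf (c)} miss only countably many ends, and {\bf (b)} covers those.

\medskip
\noindent{\bf The depth can be made large by a uniformly small change.} Let $(\iota,\Omega,Z)$ be a model, $\mathcal S$ a thick set, and $L,\eta>0$. We claim that there is a model $(\iota',\Omega',Z')$ of depth greater than $L$ along $\mathcal S$ with
\begin{equation} \label{small}
|Z'\circ\iota'-Z\circ\iota|<\eta\qquad\hbox{on } M.
\end{equation}
Every model has depth greater than $0$. Take a large integer $m_0$ and put $\varepsilon=L/(c_*m_0)$. We perform $m_0$ rounds, each of which adds $c_*\varepsilon$ to the depth.

At the start of a round, let $v$ be the current null curve minus $Z$. For a small $\lambda\in(0,1)$, take a partition of unity $\chi_1,\dots,\chi_{l_0}$ on $R_0$ such that $v$ varies by less than $\lambda$ on the part of the current domain in each support. A quadratic form on $\C^2$ has a nontrivial zero. So we can choose a unit vector $\sigma_l$ with $B(\sigma_l,\sigma_l)$ Hermitian orthogonal to one value of $v$ on the $l$-th support.

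Apply Lemma \ref{lemma} for $l=1,\dots,l_0$ in turn, with the vector $\sigma_l$ and the function $\varepsilon(\chi_l+\lambda/l_0)$. Each time, move the embedding so little that the earlier inequalities in Assertions 2 and 3 remain true on the new set $N'$. The depth grows by at least $c_*\varepsilon$. The total increment $u$ of the null curve satisfies
$$|u|\le2C_*\varepsilon,\qquad |\langle u,v\rangle|\le C_*\varepsilon\lambda\,(2+\max|v|)+\eta',$$
where $\eta'$ is as small as we wish. For small $\lambda$, the maximum of $|v+u|^2$ on the new closure of $M$ therefore exceeds that of $|v|^2$ on the old one by at most $5C_*^2\varepsilon^2$.

After $m_0$ rounds we have $|Z'-Z|^2\le5C_*^2L^2/(c_*^2m_0)$ on $N'$, and $\iota'$ is arbitrarily close to $\iota$. This gives (\ref{small}) for large $m_0$.

\medskip
\noindent{\bf The limit.} List countably many thick sets covering the ends in a sequence $\{\mathcal S_n\}$, each of them appearing infinitely often. Let $\{K_n\}$ be an exhaustion of $M$ by compact sets. Starting from any model, the claim gives models $(\iota_n,\Omega^n,Z_n)$ and numbers $\eta_n>0$ such that, with $Y_n=Z_n\circ\iota_n$:
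\begin{description}
\item[${\bf (A_n)}$] the $n$-th model has depth greater than $n$ along $\mathcal S_n$,
\item[${\bf (B_n)}$] $|Y_n-Y_{n-1}|<\eta_{n-1}$ on $M$,
\item[${\bf (C_n)}$] $\eta_n<\eta_{n-1}/2$ and $\eta_n<s_n/(4J_n)$, where $s_n,J_n$ come from ${\bf (A_n)}$ and Proposition \ref{chords},
\item[${\bf (D_n)}$] every holomorphic map on $M$ within $2\eta_n$ of $Y_n$ is an immersion on $K_n$.
\end{description}
The maps $Y_n$ converge uniformly to a map $Y:M\to\C^3$ with $|Y-Y_n|<2\eta_n$. It has the following properties.
\begin{itemize}
\item $Y$ is holomorphic, null and bounded, since each $Y_n$ is.
\item $Y$ is an immersion, by ${\bf (D_n)}$.
\item $Y$ is complete. A divergent path $\gamma$ from $x_0$ tends to an end, which lies in $\mathcal S_n$ for infinitely many $n$. For such $n$, Proposition \ref{chords} applies to an initial part of $\iota_n\circ\gamma$. Hence
$$\length(\gamma,Y)>n+s_n-4J_n\eta_n>n.$$
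\end{itemize}
Taking $X=\re Y$, we obtain Theorems \ref{th:1} and \ref{th:2}.

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} Put $E=\mathcal C\times\mathcal C$, take $K_0$ around $\infty$, and fix $p\in E$. Let $Q_n$ be the square of step $n$ containing $p$, with centre $o_n$ and side $\ell_n$. The ratios $\ell_{n+1}/\ell_n$ are bounded below, and the polygonal line $o_0o_1o_2\dots$ converges to $p$.

Consider the Jordan curves around $p$ which avoid $E$ and $K_0$. Those that miss the polygonal line surround $o_0$ and $o_1$, so they have finite modulus. For any other curve, let $n$ be the largest index such that it meets $[o_n,o_{n+1}]$. It then surrounds $o_{n+1}$ and $o_{n+2}$. Since $[o_n,o_{n+1}]$ stays at distance at least $\ell_{n+1}/2$ from $\partial Q_n$, the curve has length at least $c\ell_n$ in $Q_n\setminus E$. So the curves with a given $n$ have modulus at most
$$\frac{\hbox{area}(Q_n\setminus E)}{c^2\ell_n^2}\le\frac{2}{c^2}\sum_{i>n}g_i.$$
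The sum over $n$ is finite. Thus there are no point ends, and Theorem \ref{th:1} applies.

\section{Proof of the lemma} \label{se:lemma}

We begin with the proposition that solves the period problem. It assumes no nondegeneracy, and its conclusion does not weaken as the number of equations grows.

\begin{proposition} \label{key}
Let $k>l\ge1$, and let $\mathbb B$ be the open unit ball of $\C^k$. Let $F_1,\dots,F_m$ be holomorphic maps from a neighbourhood of $\overline{\mathbb B}^{\,m}$ to $\C^l$. Assume that
$$F_j(t_1,\dots,t_m)=0\quad\hbox{whenever } t_j=0.$$
Then $F_1,\dots,F_m$ have a common zero with $|t_1|=\dots=|t_m|=1$.
\end{proposition}
\begin{proof}
We use sheaf cohomology with complex coefficients, and the subscript $c$ denotes compact supports.

Let $A$ be the common zero set of $\nu\ge1$ holomorphic functions on a convex open set $D\subset\C^d$. Then $D\setminus A$ is a union of $\nu$ Stein open sets, and their intersections are Stein. A Stein manifold of dimension $d$ has no cohomology above degree $d$ \cite[Section 5.2]{H}. By Mayer--Vietoris, $H^q(D\setminus A)=0$ for $q\ge d+\nu$. By Poincar\'e duality, $H^q_c(D\setminus A)=0$ for $q\le d-\nu$. The exact sequence $H_c^q(D)\to H^q_c(A)\to H_c^{q+1}(D\setminus A)$ now gives
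\begin{equation} \label{vanish}
H^q_c(A)=0\qquad\hbox{for } q<d-\nu.
\end{equation}

For $J\subset I\subset\{1,\dots,m\}$, let $A_{I,J}$ be the set of common zeros in $\mathbb B^m$ with $t_j=0$ for $j\notin I$ and $t_j\ne0$ for $j\in J$. We claim that
\begin{equation} \label{vanish2}
H_c^q(A_{I,J})=0\qquad\hbox{for } q<|I|.
\end{equation}
By hypothesis, the equations with $j\notin I$ hold automatically. So $A_{I,\emptyset}$ is defined by $l|I|$ equations in $k|I|$ variables, and (\ref{vanish}) gives the claim for $J=\emptyset$. For $j\in J$, the set $A_{I,J}$ is open in $A_{I,J\setminus j}$, with complement $A_{I\setminus j,J\setminus j}$. The claim follows by induction on $|J|$ from the exact sequence
$$H_c^{q-1}(A_{I\setminus j,J\setminus j})\to H_c^q(A_{I,J})\to H^q_c(A_{I,J\setminus j}).$$

For $I=\{1,\dots,i\}$, write $A_i=A_{I,I}$ and $A_i^+=A_{I,I\setminus i}=A_i\cup A_{i-1}$. Note that $A_0$ is one point. By (\ref{vanish2}) we have $H_c^{i-1}(A_i^+)=0$, so the connecting map
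$$H_c^{i-1}(A_{i-1})\to H_c^i(A_i)$$
is injective. The map $\pi_i(t)=(|t_1|,\dots,|t_i|)$ is proper from $A_i^+$ to $(0,1)^{i-1}\times[0,1)$, and $A_{i-1}$ is the preimage of the bottom face. Connecting maps are natural. By induction on $i$, the homomorphism
$$\pi_i^*:H_c^i\big((0,1)^i\big)\to H_c^i(A_i)$$
is therefore nonzero.

If $\pi_m$ omitted a point of $(0,1)^m$, it would omit an open ball, since it is proper. A generator supported in that ball would then pull back to zero. So $\pi_m$ is onto $(0,1)^m$. We let the value tend to $(1,\dots,1)$ and take a convergent subsequence of preimages.
\end{proof}

Now fix the data of Lemma \ref{lemma}, and let $\psi$ be the spinor of $Z$.

\begin{remark}
The construction depends on a scale $r$, which tends to zero through the values given by the thickness of $\mathcal S$. The letters $c$ and $C$ denote positive constants depending only on $b$, on the data fixed in Section 2, and on any parameter shown in parentheses. How small $r$ must be, and the rate in each $o(1)$, may depend on all the data of the lemma.
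\end{remark}

\noindent{\bf The new embedding.} Consider the points $q\notin\iota(M)$ within $2r$ of $S$ for which $m(q,r)\le b$. Choose among them a maximal family $p_1,\dots,p_m$ with mutual distances at least $4r$. Every point of $S$ is within $6r$ of some $p_j$.

The operator
$$\mathcal Tg(x)=\frac1\pi\int_{\Omega_2}\mathcal K(x,y)g(y)\,dA(y)$$
satisfies $\overline\partial\mathcal Tg=g$, the derivatives being taken with respect to $z$. It is bounded from $L^4(\Omega_2)$ to the continuous functions, and $\partial\mathcal T$ is bounded on $L^4(\Omega_2)$ by the Calder\'on--Zygmund theorem. Fix $\kappa\le1/3$ with $\kappa\|\partial\mathcal T\|\le1/2$.

Apply Proposition \ref{open} in each disc $D(p_j,r)$, and extend by the identity. We obtain an injective map $\Phi$ on $\iota(M)$ which moves points by at most $2r$ and whose image misses the discs $D(p_j,ar)$. Let $\mu$ be the complex dilatation of $\Phi^{-1}$ on this image, extended by zero. Then $|\mu|\le\kappa$. The area of $\{\mu\ne0\}$ is at most twice that of the part of $\iota(M)$ within $r$ of its complement, so it tends to zero.

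Put $g=(I-\mu\,\partial\mathcal T)^{-1}\mu$. Then $g\to0$ in $L^4$, and $z+\mathcal Tg$ solves the Beltrami equation with coefficient $\mu$. For small $r$, the formula $z\circ G=z+\mathcal Tg$ defines a quasiregular map $G$ on a fixed neighbourhood of $\Omega_1$, which tends uniformly to the identity. Its local degrees are positive and add up to one, so it is injective on a smaller fixed neighbourhood of $\Omega_1$. Also $G(\Omega_1)\supset\Omega_0$. By the choice of $\mu$,
$$\iota'=G\circ\Phi\circ\iota$$
is a conformal embedding. It tends uniformly to $\iota$.

A $2$-quasiconformal map of a disc is quasisymmetric on the concentric disc of half the radius, with a universal distortion function of power type \cite[Chapter 3]{AIM}, \cite{TV}. Since $G$ is also uniformly close to the identity, there is a fixed $\alpha\in(0,1]$ such that
\begin{equation} \label{qs}
\frac{\dist(G(x),G(y))}{\dist(G(x),G(y'))}\le C\max\{t^\alpha,t^{1/\alpha}\},\qquad t=\frac{\dist(x,y)}{\dist(x,y')},
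\end{equation}
for distinct $x,y,y'\in\Omega_1$. Fix an integer $n\ge3/\alpha$, and define:
\begin{itemize}
\item $q_j=G(p_j)$ and $\varepsilon_j=\varepsilon(q_j)$,
\item $d_j=\dist\big(q_j,G(\partial D(p_j,ar))\big)$, so that $\max d_j=o(1)$,
\item $V=\Omega\setminus\bigcup_jD(q_j,d_j)$ and $\Omega'=\Omega\setminus\bigcup_jD(q_j,d_j/2)$,
\item $\varrho_j(y)=d_j/\dist(y,q_j)$.
\end{itemize}
The discs $D(q_j,d_j)$ have disjoint closures. The set $N'$ lies in $V$ and in the interior of $\Omega'$.

Let $y=G(x)\in V$. Then $\varrho_j(y)\le1$, and (\ref{qs}) gives $\varrho_j(y)^n\le C(r/\dist(x,p_j))^3$ when $\dist(x,p_j)\ge r$. As the $p_j$ are $4r$-separated, it follows that
\begin{equation} \label{sum}
\sum_j\varrho_j(y)^n\le C,\qquad \sum_{\dist(x,p_j)\ge\Lambda r}\varrho_j(y)^n\le\frac C\Lambda\quad(\Lambda\ge1).
\end{equation}
Split the sum at a large $\Lambda$, and use that $\varepsilon$ is positive and uniformly continuous. For small $r$ this gives
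\begin{equation} \label{sum2}
\sum_j\varepsilon_j^\theta\varrho_j(y)^n\le C\varepsilon(y)^\theta,\qquad y\in V,\quad\theta=\tfrac12,\,1.
\end{equation}

\medskip
\noindent{\bf The new spinor.} Put $k=3n+1$. For $t=(t_1,\dots,t_m)\in(\C^k)^m$ with all $|t_j|<2$, we define
$$h_t=\sum_{j=1}^m\sqrt{\frac{\varepsilon_j}{d_j}}\;\sum_{i=1}^kt_{ji}\,d_j^{\,n+i}\,\mathcal K_{n+i}(\cdot,q_j).$$
On $V$ we have
$$|h_t(y)|\le C\sum_j\varepsilon_j^{1/2}\dist(y,q_j)^{-1/2}\varrho_j(y)^n.$$
By (\ref{sum}), $h_t=o(1)$ on any fixed compact subset of $\Omega\setminus S$, uniformly in $t$. If $y\in V$ and $\dist(y,q_j)\le\Lambda d_j$, then (\ref{qs}) shows that all the poles are at distance at least $c(\Lambda)d_j$ from $y$. So (\ref{sum2}) gives, at such points,
\begin{equation} \label{hbound}
|h_t(y)|\le C(\Lambda)\sqrt{\varepsilon_j/d_j}.
\end{equation}

Since $M$ and $R_0$ have the same genus, $H_1(\Omega)$ has a basis consisting of boundary curves of $\Omega$ and loops in $\iota(M)$. Fix one, independently of $r$. Its curves avoid $S$. Take finitely many $\xi_l$ as in Proposition \ref{spray}, whose period maps form a basis. We apply the implicit function theorem, with the restriction of $h_t$ to these curves as parameter. It gives functions $s_l(t)$, holomorphic in $t$ and uniformly $o(1)$, such that the spinor
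$$\psi_t=\psi+\sum_ls_l(t)\xi_l+h_t\,\sigma$$
defines a form $B(\psi_t,\psi_t)\,dz$ with no periods on the basis. Now define
$$F_j(t)=\Big(\res_{q_j}\,(z-z(q_j))^iB(\psi_t,\psi_t)\,dz\Big)_{i=0,\dots,n-1}\in\C^{3n}.$$
These maps are holomorphic. If $t_j=0$, then $\psi_t$ has no pole at $q_j$, and so $F_j(t)=0$. By Proposition \ref{key} there is $t$ with
$$|t_j|=1,\qquad F_j(t)=0,\qquad j=1,\dots,m.$$
Fix such a $t$. The equations with $i=0$ show that $B(\psi_t,\psi_t)\,dz$ has a meromorphic primitive $\widehat Z$ near $\Omega$. The remaining equations show that the principal parts of $\widehat Z$ have no terms of order less than $n$.

\begin{proposition} \label{props}
For small $r$ and a suitable constant of integration, $\widehat Z$ satisfies:
\begin{enumerate}[{\bf (i)}]
\item $|\widehat Z-Z|\le C\varepsilon$ on $V$.
\item On $V$, the distance from $\widehat Z-Z$ to $\C\,B(\sigma,\sigma)$ is $o(1)$.
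\item $|\widehat Z-Z|\le C\Lambda^{-1}\max\varepsilon+o(1)$ at those points $G(x)\in V$ with $\dist(x,p_j)\ge\Lambda r$ for all $j$.
\item Fix $\Lambda\ge1$. Let $\gamma$ be a path in $V$ such that $G^{-1}\circ\gamma$ lies in $D(p_j,\Lambda r)$ and has diameter at least $r$. Then $\gamma$ contains an arc of length at least $c(\Lambda)d_j$ on which $|\psi_t|^2\ge c(\Lambda)\varepsilon_j/d_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $b_{ji}\in\C^3$ so that
$$P_j=\sum_{i=n}^{2(n+k)-1}b_{ji}\,d_j^{\,i}\,\mathcal K_i(\cdot,q_j)$$
has the same principal part at $q_j$ as $\widehat Z$. We compute the $b_{ji}$ by Cauchy's formula for $B(\psi_t,\psi_t)$ on $\partial D(q_j,d_j)$. By (\ref{hbound}), the term $h_t^2B(\sigma,\sigma)$ contributes a multiple of $B(\sigma,\sigma)$ of norm at most $C\varepsilon_j$. The other terms contribute $O(\sqrt{d_j})=o(1)$.

The map $H=\widehat Z-Z-\sum_jP_j$ is holomorphic near $\Omega$. On $\partial\Omega$, both $\psi_t-\psi$ and $\sum dP_j/dz$ are $o(1)$, by (\ref{sum}). The maximum principle gives $dH/dz=o(1)$ on $\Omega$. So we can choose the constant of integration with $H=o(1)$. Assertions {\bf (i)}, {\bf (ii)} and {\bf (iii)} now follow from (\ref{sum}) and (\ref{sum2}).

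For {\bf (iv)}, use the coordinate $\zeta=(z-z(q_j))/d_j$ and put $U=\sqrt{d_j/\varepsilon_j}\,\psi_t$. By (\ref{qs}), there is $A=C(\Lambda)\ge1$ such that $\gamma$ lies in $\{|\zeta|\le A\}$ and has $\zeta$-diameter at least $1/A$. Again by (\ref{qs}), the discs $D(q_l,d_l)$ meeting $\{|\zeta|<2A\}$ are bounded in number and have radii comparable to $d_j$. Let $\Pi$ be the product of the factors $(\zeta-\zeta(q_l))^{n+k}$ over these discs.

The map $\Pi U$ is holomorphic on $\{|\zeta|<2A\}$. It is bounded there by $C(\Lambda)$: we use (\ref{hbound}) on $V$, and the maximum principle inside the discs. Its Taylor polynomial of degree $k-1$ at $0$ has norm at least $c(\Lambda)$, because $|t_j|=1$ and the nonzero roots of $\Pi$ have modulus between $1$ and $C(\Lambda)$.

The maps with these two bounds form a compact family, and none of them vanishes on a nondegenerate continuum. Hence $|\Pi U|\ge c(\Lambda)$ at some point of $\gamma$. By Cauchy's estimates, a bound of the same kind holds on an arc of $\zeta$-length $c(\Lambda)$. Since $\Pi$ is bounded, {\bf (iv)} follows.
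\end{proof}

The spinor $\psi_t$ is nonflat, since it is close to $\psi$ on $\partial\Omega$. By Proposition \ref{spray}, we can remove its zeros in $\Omega'$ by an arbitrarily small perturbation which keeps the form exact. Let $Z'$ be the resulting null curve. If the perturbation is small enough, Proposition \ref{props} still holds for $Z'$ and its spinor, with other constants. So $(\iota',\Omega',Z')$ is a model satisfying Assertions 1, 2 and 3 of the lemma. Moreover, every path as in {\bf (iv)} satisfies
\begin{equation} \label{gain}
\length(\gamma,Z')\ge c(\Lambda)\,\varepsilon_j.
\end{equation}
We take $c_*=c(10)$ in (\ref{gain}).

It remains to prove Assertion 4. Let $s$ and $J$ be given by Proposition \ref{chords} for the old model. By {\bf (iii)}, we can fix $\Lambda$, independent of $r$, such that for small $r$
\begin{equation} \label{far}
|Z'-Z|<\frac{s}{8J}
\end{equation}
at the points $G(x)\in V$ with $\dist(x,p_j)\ge\Lambda r$ for all $j$.

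Let $\gamma:[0,1]\to N'$ join $\iota'(x_0)$ to the closure of $\bigcup_{e\in\mathcal S}\iota'(e)$. We may assume that $\length(\gamma,Z')\le L$, where $L=\max(w+c_*\varepsilon)$, since otherwise there is nothing to prove. Put $\beta=G^{-1}\circ\gamma$. The point $\beta(1)$ is within $2r$ of $S$, and hence within $8r$ of some $p_j$. Let $\tau$ be the last time at which $\dist(\beta(\tau),\beta(1))=r$. We estimate the two parts of $\gamma$ separately; all errors are uniform in $\gamma$.

\begin{itemize}
\item The path $\beta|_{[\tau,1]}$ lies in $D(p_j,10r)$. By (\ref{gain}),
$$\length(\gamma|_{[\tau,1]},Z')\ge c_*\varepsilon_j.$$

\item Proposition \ref{chords} applies to $\gamma|_{[0,\tau]}$. It gives times $\tau_0\le\dots\le\tau_J\le\tau$ whose $Z$-chords add up to more than $w(\gamma(\tau))+s$. Call a time {\em good} if $\beta$ is then at distance at least $\Lambda r$ from all the $p_l$. The time $0$ is good. Let $\tau_i'$ be the last good time not exceeding $\tau_i$; these times are again in order.

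Cut $\beta|_{[\tau'_i,\tau_i]}$ each time it has moved a distance $r$ from the previous cut. Every full piece lies in some disc $D(p_l,(\Lambda+2)r)$. By (\ref{gain}), there are at most $L/(c(\Lambda+2)\min\varepsilon)$ such pieces, a number independent of $r$. Therefore $\dist(\gamma(\tau_i'),\gamma(\tau_i))=o(1)$. Using (\ref{far}) at the times $\tau_i'$, we obtain
$$\length(\gamma|_{[0,\tau]},Z')\ge w(\gamma(\tau))+s-\frac s4-o(1).$$
\end{itemize}

Both $\gamma(\tau)$ and $q_j$ are within $o(1)$ of $\gamma(1)$. Adding the two estimates gives, for small $r$,
$$\length(\gamma,Z')>w(\gamma(1))+c_*\varepsilon(\gamma(1)).$$
This is Assertion 4, and Lemma \ref{lemma} is proved.

\end{document}
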